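# Optimal PSPACE-Hardness of Approximation for Hierarchical Specifications

Claude

*Autonomous unpublished manuscript*

## Abstract

Assuming only P ≠ PSPACE, we determine the best polynomial time performance guarantee for several hierarchically specified problems.

Our main result is the analogue for PSPACE of Håstad's optimal inapproximability theorem. For every $\epsilon>0$, it is PSPACE-hard to distinguish a satisfiable hierarchically specified 3CNF formula from one in which at most a $7/8+\epsilon$ fraction of the clauses can be satisfied. The proof rests on a new characterization of PSPACE by interactive oracle proofs with two queries, a constant alphabet, perfect completeness and arbitrarily small constant error. It shows that improving on a random assignment is PSPACE-hard for

*MAX E3SAT, MAX EkSAT for every $k\ge3$,* and *MAX E3LIN.*

We also answer the open question of Marathe, Hunt and Ravi, by giving deterministic constant factor approximation algorithms for

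*high degree subgraph, high edge connectivity subgraph* and *high vertex connectivity subgraph.*

The guarantees are 2, 2 and 4. The first two are optimal unless P = PSPACE.

**Classification:** Hierarchical Specifications, Hardness of Approximation, Interactive Proofs, Approximation Algorithms.

# 1 Introduction

A hierarchical specification builds a graph or a formula from cells, each of which may contain copies of earlier cells [Le89]. The resulting object can be exponentially larger than its description, and many problems about it are PSPACE-complete [LW92]. Marathe, Hunt and Ravi [MHR94] set out to determine how well such problems can be approximated in time polynomial in the description, assuming P ≠ PSPACE.

For MAX 3SAT they obtained a guarantee of 2. Agarwal and Condon [AC98] improved this to 3/2. They also proved that some constant guarantee greater than 1 is PSPACE-hard, using the debate systems of Condon, Feigenbaum, Lund and Shor [CFLS97]. Those systems play the part of the PCP theorem for PSPACE, and like it they give only a small, unspecified gap.

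For NP, the step from the PCP theorem to optimal bounds was made by Raz [Ra98] and Håstad [Hå01]. Their bounds apply to hierarchical instances, but give only NP-hardness. They leave open whether a nontrivial approximation has a short certificate, or can be found with an NP oracle.

We take the corresponding step for PSPACE. Our results are the following.

1. Every language in PSPACE has a public-coin interactive proof in which the verifier reads two constant-size symbols of the prover's messages and makes a projection test. Completeness is perfect, and the error is any desired positive constant (Theorem 5.6).
2. For hierarchical MAX E3SAT, a guarantee of 8/7 is attainable in polynomial time, and every smaller guarantee is PSPACE-hard, even on satisfiable instances (Proposition 4.1 and Theorem 5.7).
3. The three subgraph problems whose approximability was left open in [MHR94, Section 8] have constant factor algorithms. Two of these match the lower bounds of that paper (Theorem 3.4).

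The obstacle to the first result is one of timing. A debate is sound because each symbol must be written before the next random challenge. Parallel repetition merges symbols from different rounds into one symbol, which can be written only in the last of those rounds. The prover may then choose the earlier symbols with hindsight.

We instead run several sessions of a protocol one after another. A single symbol then serves both as a timely commitment for its own session and as an after-the-fact check on all earlier sessions.

Tables 1 and 2 summarize the bounds. All guarantees are written as ratios of at least 1.

**Table 1. Performance Guarantees**

| Problem | Guarantee obtained here | Previous constant guarantee | PSPACE-hard below |
|---|---|---|---|
| High degree subgraph | 2 | none | 2 [MHR94] |
| High edge connectivity | 2 | none | 2 [MHR94] |
| High vertex connectivity | 4 | none | 2 [MHR94] |

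**Table 2. Hardness Results**

| Problem | Shown here to be PSPACE-hard below | Matching algorithm |
|---|---|---|
| MAX E3SAT | 8/7 | yes |
| MAX E$k$SAT, $k\ge3$ | $2^k/(2^k-1)$ | yes |
| MAX E3LIN | 2 | yes |
| MAX CUT | 17/16 | no |
| MAX 2SAT | 22/21 | no |

For the problems in Table 2, the only earlier PSPACE-hardness of approximation we know of is the unspecified constant that follows from [AC98].

# 2 Definitions and Description of the Model

**Definition 2.1** *A hierarchical specification is a sequence of cells. A cell has* pins *and* explicit *elements, which together are its* terminals. *It also has a list of calls. A call names an earlier cell and binds the pins of that cell to distinct terminals of the caller. In a graph specification $\Gamma=(G_1,\dots,G_n)$, the terminals are vertices and each cell has edges between its terminals. In a formula specification $F=(F_1,\dots,F_n)$, the terminals are Boolean variables and each cell has a list of constraints on its terminals.*

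The *expansion* of a cell replaces each call by a fresh copy of the expansion of the called cell, with its pins identified with the terminals bound to them. The specified object is the expansion of the last cell, which has no pins. We assume that every cell is used.

The copies of cells form the *hierarchy tree*. An element of the expansion is named by the path to the copy in which it is explicit, together with its name in that cell. We write $N$ for the size of the specification, counting terminals, edges or constraints, calls and bindings.

In Section 3, graph specifications are *simple*: cells have no parallel edges and no edge joins two pins. This is the normal form of [MHR94, Lemma 3.1], and the expansion then has no parallel edges. For MAX CUT, parallel edges in the expansion are allowed and counted, as in [MHR94].

**Definition 2.2** *In MAX EkSAT, each constraint is a clause on exactly $k$ distinct variables. In MAX E3LIN, each constraint is an equation modulo 2 on exactly three distinct variables. We write $\mathrm{val}(F)$ for the largest fraction of the constraints of the expansion, counted with multiplicity, that one assignment satisfies.*

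**Definition 2.3** *MAX HDSP, MAX HECP and MAX HVCP ask for an induced subgraph with the largest minimum degree, edge connectivity and vertex connectivity, respectively.*

The hardness proofs pass through the following game.

**Definition 2.4** *A* timed projection game *consists of:*

- *a number $R$ of rounds and a set $\Xi$ of challenges;*
- *left vertices $u$, each with a round $\tau(u)\in[R]$, a nonempty label set $L_u$, and a permutation $\rho_{u,\xi}$ of $L_u$ for each $\xi\in\Xi$;*
- *right vertices $v$, each with a nonempty label set $L_v$;*
- *a nonempty list of edges $e=(u,v,\pi)$, where $\pi:L_v\to L_u$.*

*A* play *is a uniformly random sequence $(\xi_1,\dots,\xi_R)\in\Xi^R$. A* left strategy *gives each $u$ a label $a_u$ that depends only on $\xi_1,\dots,\xi_{\tau(u)-1}$. The* shifted label *is $\tilde a_u=\rho_{u,\xi_{\tau(u)}}(a_u)$. A* right strategy *gives each $v$ a label $b_v$ that may depend on the whole play. An edge is satisfied if $\pi(b_v)=\tilde a_u$.*

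**Definition 2.5** *The game is* satisfiable *if some pair of strategies satisfies every edge on every play. It is* $(C,\delta)$-sound *if, for every left strategy and all nonempty sets $\beta_v\subseteq L_v$ depending on the play,*

$$\Pr_{\text{play},\,e}\big[\ \tilde a_u\in\pi(\beta_v)\ \text{ and }\ |\pi(\beta_v)|\le C\ \big]\le\delta .$$

Taking singletons for the sets $\beta_v$ shows that no pair of strategies for a $(C,\delta)$-sound game with $C\geq 1$ satisfies a random edge with probability above $\delta$. The stronger condition will give us perfect completeness for 3SAT.

# 3 Approximation Algorithms for the Subgraph Problems

## 3.1 The Basic Technique: Ordered Search

We try to orient the graph so that all outdegrees are small, using the classical method of reversing a path from an overloaded vertex. A search for such a path could visit exponentially many vertices. We show that if the search is made in the right order, it soon finds either a path or a dense subgraph.

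Consider the expansion of a cell $G_i$, and assign the pins of $G_i$ to the root copy. Call $x$ an *ancestor* of $y$ if one of the following holds:

- the copy of $x$ lies strictly above the copy of $y$ in the hierarchy tree;
- the two copies are the same, and $x$ is listed no later than $y$ in the cell.

This arranges the vertices in a forest. Each vertex has at most $N$ ancestors, itself included. Every edge joins a vertex to one of its ancestors.

Order the vertices by a postorder of this forest. The descendants of a vertex $z$ then form an interval ending at $z$, and two names can be compared in polynomial time.

An *ordered search* from $r$ in an oriented graph starts with the frontier $\{r\}$. Each step *expands* the smallest frontier vertex: it removes that vertex and inserts its previously undiscovered out-neighbors.

**Lemma 3.1** *If all outdegrees are at most $D$, the frontier never has more than $N(D+1)$ vertices.*

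**Proof:** Consider any moment after the first step. Let $v$ be the smallest frontier vertex and let $x$ be any frontier vertex. Suppose $x$ was discovered by expanding $y$. Let $z$ be whichever of $x,y$ is an ancestor of the other, and let $I$ be the interval of descendants of $z$.

We claim that ever since $y$ was selected, all frontier vertices have been at least $\min I$. This held when $y\in I$ was selected, because $y$ was the smallest. While it holds, each later expanded vertex lies between $\min I$ and $x$, and so lies in $I$. A neighbor of a vertex of $I$ is either in $I$ or an ancestor of $z$. So the claim is preserved.

Hence $v\in I$, and $z$ is one of the at most $N$ ancestors of $v$. Finally, $x$ is either $z$ or an out-neighbor of $z$. ∎

Figure 1 gives the procedure.

> **Procedure ORIENT**
>
> **Input:** A simple specification $\Gamma$ of a graph $G$, and an integer $0\le j\le N$.
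>
> Replace every edge by three parallel copies. Put $k=3j+1$, $D=(k+3)N$ and $M=3jN(D+1)+1$.
>
> For $i=1,\dots,n$:
>
> 1. Orient the edges of the cell $G_i$ arbitrarily. In each call, use the orientation already computed for the called cell.
> 2. While some terminal $r$ of $G_i$ has outdegree greater than $k$, run an ordered search from $r$ until one of the following happens.
>
>    (a) The selected vertex $v$ has outdegree less than $k$. Reverse the search path from $r$ to $v$.
>
>    (b) The frontier is empty, or $M$ vertices have been expanded. Let $H$ consist of the original edges that have a copy directed out of an expanded vertex. Output $H$ and halt.
>
> If all cells have been processed, report success.

Figure 1: Finding an orientation or a dense subgraph.

## 3.2 Time Complexity

**Lemma 3.2** *ORIENT runs in polynomial time, and all outdegrees stay at most $D$.*

**Proof:** After Step 1, only terminals of $G_i$ can have outdegree above $k$. Their total outdegree is at most $3N+kN=D$, since each binding contributes at most $k$.

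A reversal lowers the outdegree of $r$ by one and raises that of $v$ to at most $k$. It changes no other outdegree. So each cell needs at most $D$ searches, and each search expands at most $M$ vertices.

For each cell we store a table of out-neighbor lists. It covers the terminals and the vertices on the paths reversed while processing that cell, so it has polynomial size. Any other vertex has the same list as in the call containing it. We retrieve that list by following the name of the vertex downward to the first table containing it, and then translating pins through the bindings. ∎

## 3.3 Proof of Correctness and Performance Guarantee

**Lemma 3.3** *If ORIENT reports success, every nonempty subgraph of $G$ has minimum degree at most $2j$. Otherwise it outputs a subgraph $H$ of $G$ with $|E(H)|>j|V(H)|$.*

**Proof:** On success, each subgraph $(V',E')$ satisfies $3|E'|\le(3j+1)|V'|$. Its average degree is at most $2j+2/3$, so its minimum degree is at most $2j$.

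Otherwise, let $X$ be the set of expanded vertices and $Y$ the final frontier. Every vertex of $X$ has outdegree at least $k$, and $V(H)=X\cup Y$. Either $Y$ is empty or $|X|=M$. In both cases $|X|>3j|Y|$, by Lemma 3.1. Therefore

$$3|E(H)|\ge 3j|X|+|X|>3j|V(H)|.$$

Prefixing the path to any copy of $G_i$, and translating its pins, embeds $H$ in $G$. ∎

**Theorem 3.4** *For hierarchically specified graphs, MAX HDSP and MAX HECP have deterministic polynomial time algorithms with guarantee 2, and MAX HVCP has one with guarantee 4.*

**Proof:** ORIENT succeeds for $j=N$, since every vertex has fewer than $N$ proper ancestors. Let $j$ be the least value for which it succeeds. All three optima are at most $2j$, because connectivity is at most minimum degree. If $j=0$ there is nothing to do. Otherwise, the run for $j-1$ gives an explicit graph $H$ with $|E(H)|>(j-1)|V(H)|$.

Write $e(S)$ for the number of edges of $H$ inside $S$. Starting from $S=V(H)$, we maintain

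$$e(S)>(j-1)(|S|-1).$$

This inequality excludes $|S|=1$. If $H[S]$ has a cut with at most $j-1$ edges, one side of the cut still satisfies the inequality, and we replace $S$ by that side. The process ends with a $j$-edge-connected graph, which has minimum degree at least $j$.

For vertex connectivity we use Mader's theorem [Ma72]: for $c\ge1$, a graph of average degree at least $4c$ has a $(c+1)$-connected subgraph. Take $c=\lfloor(j-1)/2\rfloor$, so that $c+1\ge j/2$. If $c=0$, a single edge suffices. Since $H$ is explicit, the subgraph can be found in polynomial time [KSS89].

In all three cases, passing to the subgraph of $G$ induced by the same vertices can only improve the solution. ∎

By [MHR94, Theorems 7.9 and 7.10], no guarantee below 2 is possible for these problems unless P = PSPACE.

## 3.4 Query Problem

The solution is an explicit list of polynomially many vertex names. Membership queries and output therefore take polynomial time.

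# 4 Approximating MAX EkSAT

The following observation supplies the upper bounds that Section 5 will match. We claim no novelty for it.

**Proposition 4.1** *For fixed $k$, one can find in deterministic polynomial time a hierarchically specified assignment satisfying at least a $1-2^{-k}$ fraction of a hierarchical MAX EkSAT instance. The same holds for MAX E3LIN with the fraction $1/2$.*

**Proof:** Identify all copies of each explicit variable. The variables of a constraint belong to copies on one path of the hierarchy tree, and no cell occurs twice on a path. So these variables remain distinct.

The result is a weighted instance with at most $N$ variables and $O(N^k)$ different constraints. Its weights have polynomially many bits, and can be computed cell by cell by substituting for pins and adding. Apply the method of conditional expectations [Jo74], and give all copies of a variable the value found for it. ∎

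# 5 Non-Approximability Results

We reduce from the PSPACE-complete problem of deciding a quantified Boolean formula $\Psi$.

Sections 5.1 and 5.2 give a protocol in which, if $\Psi$ is false, the prover's messages have almost no agreement with any accepting transcript. Section 5.3 tests for such agreement with three queries. Section 5.4 reduces the number of queries to two. Section 5.5 turns the resulting game into a hierarchical formula.

## 5.1 A Protocol Whose Progress Cannot Be Undone

We use the standard arithmetization of quantified formulas.

**Fact 5.1** (Shamir [Sha92], Shen [She92]) *Let $\Psi$ have $\nu$ variables. There are positive integers $k,\Delta\le\mathrm{poly}(|\Psi|)$ and, over any finite field $\mathbb F$, polynomials $P_0,\dots,P_k$ in $\nu$ variables of total degree at most $\Delta$, such that:*

1. *$P_0$ can be evaluated in polynomial time.*
2. *$P_k$ is the constant 1 if $\Psi$ is true, and the constant 0 otherwise.*
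3. *For $i\ge1$, $P_i(z)=O_i\big(z,P_{i-1}(z^{i,0}),P_{i-1}(z^{i,1})\big)$. Here $O_i$ is computable in polynomial time, and $z^{i,c}$ is $z$ with one coordinate, determined by $i$, set to $c$.*

Fix a small rational constant $\theta\in(0,1)$. Put $T=\lceil k/\theta\rceil$ and $M=1+2kT$. Let $\mathbb F$ be the smallest field of characteristic 2 with at least $4k\Delta M/\theta^2$ elements. It has polynomial size. Fix distinct $e_1,\dots,e_M\in\mathbb F$.

The protocol keeps every claim ever made and reduces all of them in every round. This idea follows the interactive reducibility of Arnon, Chiesa and Yogev [ACY22]; see also [CFLS97].

A *claim of level $i$* is a triple $(i,z,a)$, and it is true if $P_i(z)=a$. Let $S$ be a set of at most $M$ claims. For each level $i\ge1$ occurring in $S$, list its claims in lexicographic order as $(i,z_1,a_1),\dots,(i,z_r,a_r)$. Let $\gamma_i$ be the curve of degree less than $r$ with $\gamma_i(e_j)=z_j$. Put $\gamma_{i,c}(x)=\gamma_i(x)^{i,c}$ for $c\in\{0,1\}$.

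A *message* $m$ consists of such a set $S$, together with univariate polynomials $Q_{i,c}$ of degree at most $\Delta M$ for these levels, satisfying

$$a_j=O_i\big(z_j,Q_{i,0}(e_j),Q_{i,1}(e_j)\big)\quad\text{for every listed claim.}\tag{1}$$

For $\xi\in\mathbb F$, the *successor* of $(m,\xi)$ is $S$ together with all the claims $(i-1,\gamma_{i,c}(\xi),Q_{i,c}(\xi))$. At most $2k$ claims are added.

A *transcript* $(m_1,\xi_1),\dots,(m_T,\xi_T)$ is *valid* if:

- the set in $m_1$ is $\{(k,0,1)\}$;
- the set in $m_{t+1}$ is the successor of $(m_t,\xi_t)$, for each $t<T$;
- the successor of $(m_T,\xi_T)$ has no false claim of level 0.

Validity is decidable in polynomial time.

Let $\mathrm{Bad}(m)$ be the set of $\xi$ at which some $Q_{i,c}$ agrees with $P_{i-1}\circ\gamma_{i,c}$ although the two polynomials differ. Then $|\mathrm{Bad}(m)|\le2k\Delta M$.

**Lemma 5.2** *If $\Psi$ is true, each $m_t$ can be chosen as a function of $\xi_1,\dots,\xi_{t-1}$ so that the transcript is always valid. If $\Psi$ is false, every valid transcript has $\xi_t\in\mathrm{Bad}(m_t)$ for all but at most $k$ values of $t$.*

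**Proof:** If $\Psi$ is true, take $Q_{i,c}=P_{i-1}\circ\gamma_{i,c}$ throughout. All claims are then true.

If $\Psi$ is false, consider the lowest level that contains a false claim. It starts at $k$ and never increases. In a valid transcript it never reaches 0.

Suppose this level is $i$ in round $t$. By (1) and Fact 5.1, some $Q_{i,c}$ differs from $P_{i-1}\circ\gamma_{i,c}$. If $\xi_t\notin\mathrm{Bad}(m_t)$, the successor contains a false claim of level $i-1$. This can happen fewer than $k$ times. ∎

## 5.2 Encoding the Transcript

Write pairs $(m,\xi)$ as bit strings of a fixed polynomial length $\ell$, with addition in $\mathbb F$ represented by exclusive or. If the first part of a string is not a message, put $\mathrm{Bad}(m)=\emptyset$.

Let $\Sigma=\mathbb F_2^s$, where $s$ is a constant with $2^s\ge10/\theta^2$. Let $\mathbb F'$ be the smallest field of characteristic 2 with at least $10\ell/\theta^2$ elements. Let $\Lambda$ be the set of pairs $(x,L)$, where $x\in\mathbb F'$ and $L:\mathbb F'\to\Sigma$ is $\mathbb F_2$-linear.

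To encode a string, read it as the coefficients of a polynomial $Q$, and put $L(Q(x))$ at the place $(x,L)$. This defines a linear code $\mathrm{Enc}:\mathbb F_2^\ell\to\Sigma^\Lambda$ of polynomial length. Distinct codewords agree on a fraction at most $\ell/|\mathbb F'|+2^{-s}\le\theta^2/5$ of the places.

Any element of $\Sigma^\Lambda$ has agreement at least $\theta$ with at most $2/\theta$ codewords. Otherwise, inclusion and exclusion applied to $r=\lceil2/\theta\rceil\le3/\theta$ of them would give $1\ge r\theta-r^2\theta^2/10\ge1.1$.

A *word* is a sequence $W=(W_1,\dots,W_T)$ of elements of $\Sigma^\Lambda$. Its *positions* are the pairs $(t,\lambda)\in[T]\times\Lambda$. A word is *valid* if $W_t=\mathrm{Enc}(m_t,\xi_t)$ for all $t$, for some valid transcript.

Let $\mathrm{agr}(W,W')$ be the fraction of positions at which two words agree. Let $\mathrm{agr}^*(W)$ be its maximum over valid $W'$, or 0 if there is no valid word.

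**Lemma 5.3** *Let $\Psi$ be false, and let $\xi_1,\dots,\xi_T$ be independent and uniform in $\mathbb F$. Suppose $W^0_t\in\Sigma^\Lambda$ depends only on $\xi_1,\dots,\xi_{t-1}$, and put $W_t=W_t^0+\mathrm{Enc}(0,\xi_t)$. Then $\mathbb E[\mathrm{agr}^*(W)]\le3\theta$.*

**Proof:** Let $\mathcal L_t$ be the list of pairs $(m,\sigma)$ whose encoding has agreement at least $\theta$ with $W_t^0$. Call $t$ *unlucky* if $\sigma+\xi_t\in\mathrm{Bad}(m)$ for some $(m,\sigma)\in\mathcal L_t$. The list is fixed before $\xi_t$ is drawn. So $t$ is unlucky with probability at most $(2/\theta)\cdot2k\Delta M/|\mathbb F|\le\theta$.

Now take any valid transcript $(m'_t,\xi'_t)_{t\le T}$. If $t$ is not unlucky and $\xi'_t\in\mathrm{Bad}(m'_t)$, then $(m'_t,\xi'_t+\xi_t)\notin\mathcal L_t$. By linearity, $\mathrm{Enc}(m'_t,\xi'_t)$ then has agreement less than $\theta$ with $W_t$.

By Lemma 5.2, $\mathrm{agr}^*(W)$ is therefore at most $\theta+k/T$ plus the fraction of unlucky rounds. Taking expectations proves the lemma. ∎

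We use the PCP theorem in the following form.

**Fact 5.4** (PCPs of proximity [BGHSV06, DR06, Di07]) *For every $\zeta>0$ there are $\kappa>0$ and a polynomial time algorithm with the following property. It converts a Boolean circuit into a 3CNF formula on the circuit's inputs and auxiliary variables, such that:*

1. *Every accepted input extends to a satisfying assignment.*
2. *If an assignment violates less than a $\kappa$ fraction of the clauses, its input part is within relative Hamming distance $\zeta$ of an accepted input.*

Apply this with $\zeta=\theta/s$ to a circuit recognizing valid words, and call the formula $\Phi$. By repeating literals, assume that each clause has three.

For an assignment $\alpha$, let $\mathrm{viol}(\alpha)$ be the fraction of violated clauses, and let $\mathrm{agr}(\alpha,W)$ be the agreement of its input part with $W$. Considering separately the cases $\mathrm{viol}(\alpha)<\kappa$ and $\mathrm{viol}(\alpha)\ge\kappa$ gives

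$$\mathrm{agr}(\alpha,W)\le\mathrm{agr}^*(W)+\theta+\mathrm{viol}(\alpha)/\kappa.\tag{2}$$

## 5.3 A Three-Query Test

A *probe* is a pair consisting of a clause of $\Phi$ and a position. It has $q=3+s$ *slots*, which hold the three variables of the clause and the $s$ input variables at the position. An *answer* assigns a bit to each slot so that the first three bits satisfy the clause. Its last $s$ bits are its *symbol*.

A *question* is a tuple $\mathbf x=(x_1,\dots,x_d)$ of probes, and a *label* for it is a tuple of answers. A random question has independent uniform probes.

A *view of type $(j,l)$* of $\mathbf x$ is generated as follows. Choose uniformly random disjoint sets $A,H\subseteq[d]$ of sizes $j$ and $l$. Choose an independent uniform slot of $x_i$ for each $i\in A$. The coordinates in $H$ are *hidden*, and those outside $A\cup H$ are *open*. The view records:

- the sets $A$ and $H$;
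- the variable in the chosen slot, for each $i\in A$;
- the whole probe at each open coordinate.

The *restriction* of a label consists of its bits in the chosen slots and its answers at the open coordinates.

Put

$$J=\left\lceil\frac{1+(3q+1)(1+1/\kappa)}{\theta}\right\rceil,\qquad h=J+J^2 .$$

The constant $d>h$ will be chosen later. A *random view* has type $(j,h-j)$, with $j$ uniform in $\{0,\dots,J-1\}$.

**Lemma 5.5** *Let $W$ be a word. Let $\mathcal F$ assign a label to each question, and let $\mathcal G$ be any function of views. Choose a random question $\mathbf x$, a random view $w$ of it, and an independent uniform $i\in[d]$. Accept if both of the following hold:*

1. *The restriction of $\mathcal F(\mathbf x)$ equals $\mathcal G(w)$.*
2. *The symbol of the $i$-th answer of $\mathcal F(\mathbf x)$ equals the symbol of $W$ at the position in $x_i$.*

*The acceptance probability is at most $\sqrt{\mathrm{agr}^*(W)+2\theta}+h/d$.*

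The proof uses the principle of Feige and Kilian [FK00] that, after conditioning on enough answers, one further answer is nearly determined by its own question.

**Proof:** The coordinate $i$ fails to be open with probability $h/d$. Condition on its being open, and let $P$ be the conditional acceptance probability.

Let $w^-$ be $w$ with $i$ also hidden. Given $j$, the view $w^-$ has type $(j,h+1-j)$, and $i$ is uniform among its at least $J^2$ hidden coordinates. Given $w^-$ and $i$, the hidden probes are independent and uniform.

Write $x=x_i$. Let $Y$ be the restriction of $\mathcal F(\mathbf x)$ for $w^-$, and let $Z$ be the $i$-th answer. Let $\sigma$ be an independent uniform slot of $x$, and let $z$ be the variable in it. All of the following probabilities are conditional on $(w^-,i)$:

$$p_y=\Pr[Y=y],\qquad p_y(x)=\Pr[Y=y\mid x],\qquad p_y(z)=\Pr[Y=y\mid z].$$

Fix $w^-$ and $y$. As $i$ ranges over the hidden coordinates, the functions $p_y(x_i)-p_y$ are projections of the indicator of $Y=y$ onto mutually orthogonal subspaces. By Bessel's inequality, their squared norms sum to at most $p_y$. Summing over $y$ and averaging gives

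$$\mathbb E\sum_y\big(p_y(x)-p_y\big)^2\le1/J^2.\tag{3}$$

By Jensen's inequality, (3) also holds with $z$ in place of $x$. By Cauchy–Schwarz,

$$\Big|\,\mathbb E\sum_y\big(p_y(x)-p_y\big)c_y\Big|\le1/J\quad\text{whenever }\sum_yc_y^2\le1\text{ pointwise},\tag{4}$$

and likewise for $z$.

*Step 1: Removing $\mathcal G$.* Let $\mathcal E$ be the event in condition 2, and put $r_y(x)=\Pr[Y=y,\ \mathcal E\mid w^-,i,x]$. The triple $(w^-,i,x)$ determines $w$, and hence determines the only value of $Y$ that can be accepted. So $P\le\mathbb E\max_yr_y(x)$. Using (4),

$$P^2\le\mathbb E\sum_yp_y(x)r_y(x)\le\mathbb E\sum_yp_yr_y(x)+1/J=\mathbb E[p_Y\mathbf 1_{\mathcal E}]+1/J.\tag{5}$$

*Step 2: Extracting assignments.* Put $p_y(z,c)=\Pr[Y=y,\ Z_\sigma=c\mid w^-,i,z]$. For each $(w^-,i,y)$, define an assignment $\alpha_y$ by letting $\alpha_y(z)$ be a bit $c$ that maximizes $p_y(z,c)$. By (4),

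$$
\begin{aligned}
\mathbb E\big[p_Y\mathbf 1\{Z_\sigma\ne\alpha_Y(z)\}\big]
&=\mathbb E\sum_yp_y\min_cp_y(z,c)\\
&\le\mathbb E\sum_yp_y(z)\min_cp_y(z,c)+1/J\\
&\le\mathbb E\sum_y\Big(p_y(z)^2-\sum_cp_y(z,c)^2\Big)+1/J.
\end{aligned}
$$

The last step uses $(a+b)\min(a,b)\le2ab$ for $a,b\ge0$.

For $0\le j\le J$, let $\omega_j\in[0,1]$ be the value of $\mathbb E\sum_yp_y^2$ for views of type $(j,h+1-j)$. By (3), $\mathbb E\sum_yp_y(z)^2\le\mathbb E_j\,\omega_j+1/J^2$.

Adding $i$ and $z$ to $w^-$ produces a view of type $(j+1,h-j)$, with the correct distribution. The restriction for that view is $(Y,Z_\sigma)$. Thus $\mathbb E\sum_{y,c}p_y(z,c)^2=\mathbb E_j\,\omega_{j+1}$.

The average of $\omega_j-\omega_{j+1}$ telescopes to at most $1/J$. So the displayed quantity is at most $3/J$. Since $\sigma$ is an independent uniform slot,

$$\mathbb E\big[p_Y\mathbf 1\{Z\text{ differs from }\alpha_Y\text{ in some slot}\}\big]\le3q/J.\tag{6}$$

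*Step 3: Applying the soundness of $\Phi$.* Let $\varphi_y(x)\in[0,1]$ be functions that may also depend on $(w^-,i)$. We have $\mathbb E[p_Y\varphi_Y(x)]=\mathbb E\sum_yp_y\,p_y(x)\varphi_y(x)$. By (4), this is within $1/J$ of $\mathbb E\sum_yp_y^2\varphi_y(x)$.

We apply this to two indicators: that $\alpha_y$ violates the clause in $x$, and that $\alpha_y$ agrees with $W$ at the position in $x$. Every answer satisfies its clause. With $\epsilon'=(3q+1)/J$, inequality (6) therefore gives

$$\mathbb E\sum_yp_y^2\,\mathrm{viol}(\alpha_y)\le\epsilon',\qquad
\mathbb E[p_Y\mathbf 1_{\mathcal E}]\le\epsilon'+\mathbb E\sum_yp_y^2\,\mathrm{agr}(\alpha_y,W).$$

Combining these with (2), (5) and $\sum_yp_y^2\le1$, we obtain

$$P^2\le\mathrm{agr}^*(W)+\theta+\epsilon'(1+1/\kappa)+1/J\le\mathrm{agr}^*(W)+2\theta.\qquad∎$$

## 5.4 From Three Queries to Two

We cannot merge the query to $W$ with the query to $\mathcal G$. The first must be answered during the protocol, and the second can be answered only after it. Choosing at random which of the two conditions to test would leave an error of at least $1/2$.

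We can, however, merge the query to $W$ in one session with the queries to $\mathcal G$ for all earlier sessions. A label that passes any two of these merged tests then passes both conditions for one session.

**Theorem 5.6** *For every integer $C\ge1$ and every $\delta>0$, there is a polynomial time reduction from quantified Boolean formulas $\Psi$ to timed projection games with label sets of constant size. The game is satisfiable if $\Psi$ is true, and is $(C,\delta)$-sound if $\Psi$ is false.*

**Proof:** Choose constants $K$, then $\theta$, then $d>h$, so that

$$\frac{C+1}{K}\le\frac\delta3,\qquad CK^2\sqrt{5\theta}\le\frac\delta3,\qquad(C^2+CK^2)\frac hd\le\frac\delta3.\tag{7}$$

This is possible because $h$ depends only on $\theta$.

**Construction.** There are $K$ consecutive sessions of $T$ rounds each, and $\Xi=\mathbb F$.

A right vertex is a tuple $v=(\mathbf x^1,\dots,\mathbf x^K)$ of questions. Its label consists of a label for each question.

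A left vertex is a tuple

$$u=(j,t,\lambda,w_1,\dots,w_{j-1}),$$

where $j\in[K]$, $(t,\lambda)$ is a position, and the $w_l$ are views. Its round is $(j-1)T+t$. Its labels are the tuples $(a,y_1,\dots,y_{j-1})$, where $a\in\Sigma$ and $y_l$ is a possible restriction for $w_l$. The permutation $\rho_{u,\xi}$ adds $\mathrm{Enc}(0,\xi)_\lambda$ to $a$ and fixes the other entries.

An edge *of index $j$ at $v$* is sampled as follows.

1. Choose $i\in[d]$ uniformly, and let $(t,\lambda)$ be the position in the $i$-th probe of $\mathbf x^j$.
2. For each $l<j$, choose an independent random view $w_l$ of $\mathbf x^l$.

These choices determine $u$. The projection sends a label of $v$ to the symbol of the $i$-th answer for $\mathbf x^j$, followed by the restrictions of the labels for $\mathbf x^1,\dots,\mathbf x^{j-1}$.

A random edge is obtained by choosing $v$ and $j$ uniformly and then sampling as above. There are polynomially many vertices. All choices other than $v$ come from a fixed finite space with rational probabilities. So the distribution can be written as a list of polynomial length.

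**Completeness.** Let $\Psi$ be true. In each session, follow the strategy of Lemma 5.2. At the end of session $l$, extend its encoded transcript to a satisfying assignment $\Pi_l$ of $\Phi$.

Label the $l$-th question of each right vertex according to $\Pi_l$. For a left vertex $u$ as above, take $a=\mathrm{Enc}(m_t,0)_\lambda$, where $m_t$ is the $t$-th message of session $j$, and read each $y_l$ from $\Pi_l$. These values depend only on challenges before the round of $u$. The shift changes $a$ to $\mathrm{Enc}(m_t,\xi_t)_\lambda$, where $\xi_t$ is the $t$-th challenge of that session. Every edge is therefore satisfied.

**Soundness.** Let $\Psi$ be false. Fix a left strategy and sets $\beta_v$. Sample a play and a right vertex $v$, and write $\beta=\beta_v$. Then sample independently, for every $j\in[K]$, an edge $e_j=(u_j,v,\pi_j)$ of index $j$.

Call $j$ *good* if $\tilde a_{u_j}\in\pi_j(\beta)$ and $|\pi_j(\beta)|\le C$. We must show that the expected fraction of good indices is at most $\delta$.

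Let $\beta^{<j}$ be the set obtained from $\beta$ by keeping only the first $j-1$ components of each label. Let $j^*\in[K]$ be the largest index with $|\beta^{<j^*}|\le C$. It depends only on $v$ and the play.

Suppose $j>j^*$. Choose $C+1$ labels in $\beta$ that differ pairwise in their first $j-1$ components. Each pair differs in some answer, and that coordinate is open in the corresponding view with probability $1-h/d$. If this happens for every pair, then $|\pi_j(\beta)|>C$. Hence $j$ is good with probability at most $C^2h/d$.

For the indices below $j^*$, choose labels $b^1,\dots,b^C\in\beta$ that represent all elements of $\beta^{<j^*}$, allowing repetitions. This choice depends only on $v$ and the play. The projection $\pi_j$ reads only the first $j$ components. So for each good $j<j^*$, some $b^r$ satisfies $e_j$.

For $l<j$, let $\mathcal D(l,j,r)$ be the event that $b^r$ satisfies both $e_l$ and $e_j$. If none of these events occurs, at most $C+1$ of the indices $j\le j^*$ are good. We claim that

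$$\Pr[\mathcal D(l,j,r)]\le\sqrt{5\theta}+h/d.\tag{8}$$

To prove (8), fix the following:

- the challenges before session $l$;
- all questions except $\mathbf x^l$;
- the views chosen for $e_l$;
- the coordinate chosen for $e_j$, and all views chosen for $e_j$ except its view $w$ of $\mathbf x^l$.

The vertex $u_l$ now depends only on its position $(t,\lambda)$. Let $W_t^0(\lambda)$ be the first entry of its unshifted label. As a function of the remaining challenges, $W_t^0$ depends only on the first $t-1$ challenges of session $l$. The shifted first entries therefore form a word $W$ to which Lemma 5.3 applies.

Next fix the rest of the play, which fixes $W$. The $l$-th component of $b^r$ is now a function $\mathcal F(\mathbf x^l)$. The vertex $u_j$ depends only on $w$, so the entry $y_l$ of its label is a function $\mathcal G(w)$.

The question $\mathbf x^l$, the view $w$, and the coordinate chosen for $e_l$ are distributed exactly as in Lemma 5.5. The event $\mathcal D(l,j,r)$ implies that the test of that lemma accepts: $e_j$ gives condition 1 and $e_l$ gives condition 2. Averaging over the play, Lemma 5.3 and concavity of the square root give (8).

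The expected fraction of good indices is thus at most

$$C^2\frac hd+\frac{C+1}{K}+CK^2\Big(\sqrt{5\theta}+\frac hd\Big),$$

which is at most $\delta$ by (7). ∎

Theorem 5.6 gives the interactive oracle proof described in the introduction. In each round the prover writes the labels of the left vertices of that round, and then receives a challenge. At the end the prover writes the right labels. The verifier picks a random edge and reads its two labels.

## 5.5 Approximating MAX E3SAT and MAX E3LIN

We use long codes and Fourier analysis as in [BGS98, Hå01], with the noise applied to whole fibers of the projection. The hierarchy enforces the timing, and the bindings of pins carry out the shifts.

**Theorem 5.7** *For every $\epsilon>0$, it is PSPACE-hard to distinguish:*

1. *hierarchical MAX E3SAT instances of value 1 from those of value at most $7/8+\epsilon$;*
2. *hierarchical MAX E3LIN instances of value at least $1-\epsilon$ from those of value at most $1/2+\epsilon$.*

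*This holds even if each cell calls only the preceding cell and all constraints lie in the first cell.*

**Proof:** Choose a positive rational $\eta\le\min(\epsilon,1/2)$. Then choose $C$ and $\delta$ with $(1-\eta)^{C/2}+\sqrt\delta\le\epsilon$. Take the game of Theorem 5.6. We represent true by $-1$ and false by $1$.

**Variables.** Let $L$ be a finite set with a distinguished element. A *table on $L$* has one variable for each $f:L\to\{\pm1\}$ that equals 1 at that element. For any other $f$, the entry at $f$ is the negation of the variable at $-f$. An assignment to a table is thus an odd function of $f$.

Add a distinguished element $\bot$ to each $L_u$, and let every $\rho_{u,\xi}$ fix it. Each left vertex $u$ has a table $A_u$ on $L_u\cup\{\bot\}$. Each right vertex $v$ has two tables $B_v,B'_v$ on $L_v$, with any distinguished element.

**Cells.** There is one cell for each round and one bottom cell. The cell for round 1 is the last in the specification, and the bottom cell is the first.

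The cell for round $t$ has pins for the tables of all $u$ with $\tau(u)<t$. Its explicit variables form the tables of all $u$ with $\tau(u)=t$. For each $\xi\in\Xi$, it makes one call to the cell for round $t+1$, or to the bottom cell if $t=R$.

This call passes on the old pins unchanged. For each $u$ with $\tau(u)=t$, it binds the pin $(u,f)$ to the explicit variable $(u,f\circ\rho_{u,\xi})$. Because $\bot$ is fixed, this is a bijection between variables and needs no negations.

The bottom cell has all the tables $B_v,B'_v$ as explicit variables. Its copies correspond to plays.

An assignment to the expansion is therefore a choice of each $A_u$ as a function of $\xi_1,\dots,\xi_{\tau(u)-1}$, and of each $B_v,B'_v$ as a function of the play. Through its pins, the bottom cell sees the table

$$\tilde A_u(f)=A_u\big(f\circ\rho_{u,\xi_{\tau(u)}}\big).$$

**Clauses.** The bottom cell lists the outcomes of the following experiment, with multiplicities proportional to their probabilities.

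1. Choose an edge $(u,v,\pi)$. Choose independent uniform functions $f:L_u\cup\{\bot\}\to\{\pm1\}$ and $g:L_v\to\{\pm1\}$.
2. Mark each $x$ with $f(x)=-1$, independently with probability $2\eta$.
3. For $y\in L_v$, put $\mu(y)=-f(\pi(y))$ if $\pi(y)$ is unmarked. Otherwise let $\mu(y)$ be an independent uniform sign.
4. Output the clause $\tilde A_u(f)\vee B_v(g)\vee B'_v(g\mu)$.

The three variables belong to different tables, so they are distinct. Label sets have constant size, so the specification has polynomial size.

**Completeness.** Given strategies that satisfy every edge, put $A_u(f)=f(a_u)$ and $B_v(g)=B'_v(g)=g(b_v)$. Then $\tilde A_u(f)=f(\pi(b_v))$. If this literal is false, then $\pi(b_v)$ is unmarked and $\mu(b_v)=-1$. The other two literals are then opposite, so one of them is true.

**Soundness.** Suppose that the game is $(C,\delta)$-sound, and fix an assignment. For the moment fix a play and an edge, and abbreviate the three literals by $\tilde A,B,B'$.

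The clause is violated with probability $\frac18\mathbb E[(1+\tilde A)(1+B)(1+B')]$. All tables are odd, and each of $g$ and $g\mu$ is uniform and independent of $f$. So this probability equals

$$\tfrac18\big(1+\mathbb E[BB']+\mathbb E[\tilde ABB']\big).\tag{9}$$

Expand the tables in the characters $\chi_\beta(g)=\prod_{y\in\beta}g(y)$. Only sets of odd size have nonzero coefficients. Averaging over $g$ gives

$$\mathbb E[BB'\mid f]=\sum_\beta\hat B_\beta\hat B'_\beta\,\varphi_\beta(f),\qquad\varphi_\beta(f)=\mathbb E[\chi_\beta(\mu)\mid f].$$

The function $\varphi_\beta$ is a product of independent factors, one for each $x\in\pi(\beta)$. The factor for $x$ is $(-1)^{|\beta\cap\pi^{-1}(x)|}$ if $f(x)=1$, and is $1-2\eta$ if $f(x)=-1$.

If $|\beta|$ is odd, some fiber meets $\beta$ in an odd number of points, and its factor has mean $-\eta$. Every factor has mean square $1-2\eta+2\eta^2\le1-\eta$. Hence, for odd $|\beta|$,

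$$|\mathbb E\varphi_\beta|\le\eta,\qquad\|\varphi_\beta\|_2\le(1-\eta)^{|\pi(\beta)|/2}.$$

Put $w_\beta=(\hat B_\beta^2+\hat B_\beta'^2)/2$. These weights sum to 1, and $|\hat B_\beta\hat B'_\beta|\le w_\beta$. So $|\mathbb E[BB']|\le\eta$.

The function $\varphi_\beta$ depends only on the values of $f$ on $\pi(\beta)$. Two applications of Cauchy–Schwarz therefore give

$$|\mathbb E[\tilde ABB']|\le(1-\eta)^{C/2}+\Bigg(\sum_{\beta:\,|\pi(\beta)|\le C}w_\beta\sum_{\alpha:\,\rho(\alpha)\subseteq\pi(\beta)}\hat A_\alpha^2\Bigg)^{1/2}.\tag{10}$$

Here $\rho=\rho_{u,\xi_{\tau(u)}}$, and $\hat A_\alpha$ is a coefficient of the unshifted table $A_u$. It equals the coefficient of $\tilde A_u$ at $\rho(\alpha)$.

We now decode, making all choices independently.

- For each $u$ and each history before its round, choose $\alpha$ with probability $\hat A_\alpha^2$. Let $a_u$ be an element of $\alpha\setminus\{\bot\}$, or any label if that set is empty.
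- For each $v$ and each play, choose $\beta_v$ according to the weights $w_\beta$.

The first rule defines a left strategy, because $A_u$ depends only on that history. All the chosen sets are nonempty. If $\rho(\alpha)\subseteq\pi(\beta_v)$, then $\bot\notin\alpha$, and so $\tilde a_u\in\pi(\beta_v)$.

By $(C,\delta)$-soundness, the double sum in (10) has average at most $\delta$ over plays and edges. So the average of $|\mathbb E[\tilde ABB']|$ is at most $(1-\eta)^{C/2}+\sqrt\delta\le\epsilon$. By (9), the value of the formula is at most $7/8+(\eta+\epsilon)/8\le7/8+\epsilon$. This proves part 1.

For part 2, replace each clause by the equation $\tilde ABB'=-1$. The assignment used for completeness satisfies it unless $\pi(b_v)$ is marked, which has probability $\eta$. If the game is sound, the bound on $\mathbb E[\tilde ABB']$ shows that the value is at most $1/2+\epsilon/2$. ∎

**Corollary 5.8** *Unless P = PSPACE, the best polynomial time guarantee for hierarchical MAX EkSAT is exactly $2^k/(2^k-1)$, for each $k\ge3$. For hierarchical MAX E3LIN it is exactly 2.*

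**Proof:** Proposition 4.1 gives the algorithms, and Theorem 5.7 gives the lower bounds for MAX E3SAT and MAX E3LIN. For $k>3$, add $k-3$ explicit variables to the bottom cell, and extend each clause by all $2^{k-3}$ sign patterns on them. This multiplies the fraction of violated clauses by exactly $2^{3-k}$. ∎

**Corollary 5.9** *Every guarantee below $17/16$ for hierarchical MAX CUT, and every guarantee below $22/21$ for hierarchical MAX 2SAT, is PSPACE-hard.*

**Proof:** We follow the reductions in [Hå01]. An *$a$-gadget* for an equation is a set of constraints with nonnegative rational weights, on the variables of the equation and private auxiliary variables. Its maximum weight over the auxiliary variables is $a$ if the equation holds, and at most $a-1$ otherwise.

By [BGS98, TSSW00], three-variable equations have 11-gadgets of 2-clauses. They have cut gadgets with $a=8$ for right-hand side 0 and $a=9$ for right-hand side 1. The cut gadgets share a reference vertex that represents 0.

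Insert the gadgets in the bottom cell of Theorem 5.7(2). Declare the reference vertex in the last cell and pass it down as a pin. Replace weights by multiplicities; repeated calls to a one-edge cell produce parallel edges.

If $\bar a$ is the average gadget parameter, the optimum per equation is at least $\bar a-O(\epsilon)$ in one case and at most $\bar a-1/2+\epsilon$ in the other. For 2-clauses, $\bar a=11$. For cuts, complementing all variables flips every right-hand side, so we may assume $\bar a\le17/2$. The stated ratios follow. ∎

# 6 Conclusions and Related Work

For hierarchical MAX E$k$SAT, MAX E3LIN, MAX HDSP and MAX HECP, every constant guarantee is either attainable in polynomial time or PSPACE-hard. In particular, an NP oracle does not help to beat the thresholds, unless $\mathrm{PSPACE}=\mathrm{P}^{\mathrm{NP}}$.

The closest predecessors of Theorem 5.6 are [CFLS97] and [ACY22], which give interactive proofs whose verifiers read a constant number of bits. The new feature here is arbitrarily small error with two queries and a projection test, which is what the reduction to optimal bounds requires. Several ingredients have counterparts for NP. Lemma 5.5 serves a purpose similar to that of decodable PCPs [DH13]. Leaving most coordinates open is Khot's device for smoothness [Kh02]. The pigeonhole argument over sessions resembles the use of layers in [DGKR05].

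Marathe, Hunt, Stearns and Radhakrishnan [MHSR98] showed that, for level-restricted specifications, many guarantees for ordinary instances carry over with a loss of only $1+\epsilon$. The formulas of Theorem 5.7 are not level-restricted, since they pass variables through polynomially many levels.

We have not determined three thresholds. For MAX HVCP it lies between 2 and 4. For MAX 3SAT with shorter clauses allowed, Theorem 5.7 applies but Proposition 4.1 does not. For MAX CUT, NP-hardness up to the Goemans–Williamson ratio has recently been announced [Op26], and we do not know whether PSPACE-hardness extends that far.
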